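\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\bR}{\mathbf R}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\qbin}[2]{\begin{bmatrix}{#1}\\ {#2}\end{bmatrix}_q}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\maj{maj}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\len{len}

\title{Subgroups of abelian $p$-groups and $q$-log-concavity}
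\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The number of subgroups of order $p^k$ in a finite abelian $p$-group of type $\la$ is a polynomial $\alpha_\la(k)$ in $p$. We prove that $\alpha_\la(k)\alpha_\la(\ell)-\alpha_\la(k-1)\alpha_\la(\ell+1)$ has nonnegative coefficients for every $\la$ and all $k\le\ell$. This settles Butler's $q$-log-concavity conjecture, whose elementary abelian case is a theorem of Butler and of Krattenthaler. The proof extends Foata's second fundamental transformation from binary words to fillings of arbitrary tuples of rows, and then applies the Greene--Kleitman mapping to the resulting words. The same bijection gives a combinatorial rule for the coefficient of every two-row Schur function in every LLT polynomial and every modified Macdonald polynomial.
\end{abstract}

\section{Introduction}\label{sec:intro}

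In this paper we prove a coefficientwise log-concavity property of the polynomials that count subgroups of a finite abelian $p$-group. The argument passes through three kinds of objects: subgroups, fillings of rows of cells with 1s and 2s, and words. On the group side, we sort pairs of subgroups by their sum and their intersection. This reduces log-concavity to a unimodality statement about fillings counted by inversions.

To prove that statement, we use an idea of Corteel, Elizalde and Savage~\cite{CES}, which also appears in work of Sagan and Savage~\cite{SaganSavage}. In their study of successive ranks, Foata's second fundamental transformation~\cite{Foata} replaces the inversion number of a word by a statistic on the valleys of a lattice path, and the effect of the Greene--Kleitman mapping~\cite{GK} on valleys is easy to follow. Their words are the fillings of a single column. We construct a Foata transformation for rows of arbitrary lengths and positions, after which the Greene--Kleitman mapping applies as before.

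\subsection{Background and Notation}

For a partition $\la$, we write $|\la|$ for the sum of its parts, $\la'$ for its conjugate, and $m_i(\la)=\la'_i-\la'_{i+1}$ for the multiplicity of the part $i$. The partition $\sigma\cup\tau$ has the parts of $\sigma$ together with those of $\tau$. Let $\N=\{0,1,2,\dots\}$. The \emph{type} of a vector in $\N^r$ is the partition formed by its nonzero entries.

We use $\qbin{n}{k}$ for the Gaussian polynomial, and we set $h_j=\sum_{i=0}^j x^iy^{j-i}$. For polynomials in $q$, the notation $f\ge_q g$ means that $f-g\in\N[q]$.

For a prime $p$, an abelian $p$-group has \emph{type} $\la$ if it is isomorphic to $\bigoplus_i\Z/p^{\la_i}\Z$. By a formula going back to Birkhoff~\cite{Birkhoff} (see also~\cite[Ch.~1]{Butler94}), the number of its subgroups of type $\mu\subseteq\la$ is the value at $q=p$ of
\begin{equation}\label{eq:birkhoff}
\qbin{\la}{\mu}=\prod_{u\ge1}q^{\mu'_{u+1}(\la'_u-\mu'_u)}\qbin{\la'_u-\mu'_{u+1}}{\mu'_u-\mu'_{u+1}}.
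\end{equation}
We set $\qbin{\la}{\mu}=0$ if $\mu\not\subseteq\la$. The subgroups of order $p^k$ are then counted by the polynomial
$$\alpha_\la(k)=\sum_{|\mu|=k}\qbin{\la}{\mu}\in\N[q],$$
which is zero unless $0\le k\le|\la|$. For $\la=(1^n)$ it equals $\qbin{n}{k}$.

\subsection{Main Results}

Using the positivity of Kostka--Foulkes polynomials, Butler proved that the sequence $\alpha_\la(k)$ is unimodal in the following strong sense.

\begin{theorem}[\cite{Butler87}]\label{thm:butler}
If $k\le|\la|/2$, then $\alpha_\la(k)\ge_q\alpha_\la(k-1)$.
\end{theorem}

The conjecture that the sequence is also \emph{$q$-log-concave}, meaning that
$$\alpha_\la(k)^2\ge_q\alpha_\la(k-1)\,\alpha_\la(k+1)\quad\text{for all }k,$$
goes back to Butler as well~\cite{Butler87,Butler90}. (It is unrelated to her later conjecture on Macdonald polynomials.) For $\la=(1^n)$ it was proved by Butler~\cite{Butler90} and by Krattenthaler~\cite{Kratt} using injections, and by Sagan~\cite{Sagan} using induction. We know of no earlier proof for general $\la$, even with $q$ replaced by a fixed prime. Our main result is a stronger form of the conjecture.

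\begin{theorem}\label{thm:main}
For every partition $\la$ and all integers $k\le\ell$,
$$\alpha_\la(k)\,\alpha_\la(\ell)\ \ge_q\ \alpha_\la(k-1)\,\alpha_\la(\ell+1).$$
\end{theorem}

A positive formula for the difference of the two sides is given in equation~\eqref{eq:difference}.

The subgroup lattice of a finite abelian group is the product of the subgroup lattices of its Sylow subgroups, and convolution preserves log-concavity of positive sequences. So we obtain the following.

\begin{corollary}
The rank sizes of the subgroup lattice of any finite abelian group form a log-concave sequence.
\end{corollary}

Theorem~\ref{thm:main} follows from two results about the polynomials
\begin{equation}\label{eq:F}
F_{\la/\nu}(x,y)=\sum_{\nu\subseteq\mu\subseteq\la}\qbin{\la}{\mu}\qbin{\mu}{\nu}x^{|\mu|-|\nu|}y^{|\la|-|\mu|}.
\end{equation}
The first one expresses products of subgroup counts linearly in these polynomials. For partitions $\sigma$ and $\tau$, let
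\begin{equation}\label{eq:delta}
\delta(\sigma,\tau)=\prod_{i\ge1}q^{2\sigma'_i\tau'_i-m_i(\sigma)m_i(\tau)}\qbin{m_i(\sigma)+m_i(\tau)}{m_i(\sigma)}.
\end{equation}
Since $m_i(\sigma)\le\sigma'_i$ and $m_i(\tau)\le\tau'_i$, we have $\delta(\sigma,\tau)\in\N[q]$.

\begin{theorem}\label{thm:product}
For every partition $\la$,
$$\sum_{k,\ell}\alpha_\la(k)\,\alpha_\la(\ell)\,x^ky^\ell=\sum_{\sigma,\tau}\delta(\sigma,\tau)\,(xy)^{|\sigma|}\,F_{\la/(\sigma\cup\tau)}(x,y).$$
\end{theorem}

The second one is where the two classical mappings are used. Its case $\nu=\emptyset$ contains Theorem~\ref{thm:butler}.

\begin{theorem}\label{thm:skew}
For all partitions $\la$ and $\nu$, the polynomial $F_{\la/\nu}(x,y)$ is a sum of terms of the form $q^\iota(xy)^\kappa h_{\rho_1}h_{\rho_2}\cdots$. Moreover, for $m\le n$,
$$[x^my^n]F_{\la/\nu}\ \ge_q\ [x^{m-1}y^{n+1}]F_{\la/\nu}.$$
\end{theorem}

The inequality in Theorem~\ref{thm:skew} could also be deduced from Proposition~\ref{prop:Frows} below and the Schur positivity of LLT polynomials, which Grojnowski and Haiman~\cite{GH} obtain from Kazhdan--Lusztig theory. Our proof is an explicit injection and does not use their result.

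\subsection{Structure of the Paper}

Section~\ref{sec:background} recalls the two mappings on words and expresses $F_{\la/\nu}$ in terms of fillings. In Section~\ref{sec:Foata} we extend Foata's bijection to fillings, and in Section~\ref{sec:GK} we combine the extension with the Greene--Kleitman mapping to prove Theorem~\ref{thm:skew}. Theorems~\ref{thm:product} and~\ref{thm:main} are proved in Section~\ref{sec:pairs}. Section~\ref{sec:connections} gives the rule for two-row Schur coefficients and relates Theorem~\ref{thm:product} to the $q$-Mehler formula. Section~\ref{sec:final} discusses some possible strengthenings.

\section{Background}\label{sec:background}

\subsection{Words}\label{sec:words}

Let $\W_{m,n}$ be the set of words with $m$ letters 1 and $n$ letters 2. An \emph{inversion} of a word is a 2 together with a later 1, and $\sum_{w\in\W_{m,n}}q^{\inv(w)}=\qbin{m+n}{m}$. A \emph{valley} is a factor $21$, and its position is that of the 2. The major index $\maj(w)$ is the sum of the positions of the valleys.

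Foata's bijection $\phi:\W_{m,n}\to\W_{m,n}$ satisfies $\inv(\phi(w))=\maj(w)$ and preserves the last letter. Its inverse fixes words of length at most one, and is determined by
\begin{equation}\label{eq:foata}
\phi^{-1}(z2)=\phi^{-1}(z)\,2,\qquad \phi^{-1}(1z1)=\phi^{-1}(z1)\,1,\qquad \phi^{-1}(2z1)=\phi^{-1}(z)\,21;
\end{equation}
see~\cite[Sec.~3]{CES}.

To define the Greene--Kleitman mapping, treat each 2 as an opening parenthesis and each 1 as a closing one, and match them. All unmatched 1s precede all unmatched 2s. If $w$ has an unmatched 2, let $\gamma(w)$ be the word obtained by changing the leftmost unmatched 2 into a 1. This is the mirror image of the convention in~\cite{CES}. Call $w$ a \emph{ballot} word if it has no unmatched 1.

\begin{lemma}[\cite{GK,CES}]\label{lem:GK}
For $m\le n$, the map $\gamma$ is a bijection from $\W_{m-1,n+1}$ to the set of words in $\W_{m,n}$ that are not ballot words. It preserves the set of positions of the valleys.
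\end{lemma}

\begin{proof}
Every word in $\W_{m-1,n+1}$ has an unmatched 2. The map $\gamma$ does not alter the matching, and the changed letter becomes the rightmost unmatched 1. So $\gamma$ is inverted by changing the rightmost unmatched 1 into a 2. The valleys are exactly the matched pairs of adjacent letters, so they are preserved.
\end{proof}

\subsection{Tuples of rows}\label{sec:rows}

For integers $a\le b$, the \emph{row} $(a,b]$ is the set $\{a+1,\dots,b\}$. Let $\bR=(R_1,\dots,R_r)$ be a tuple of rows. Its \emph{cells} are the pairs $(i,u)$ with $u\in R_i$, and $u$ is called the \emph{content} of the cell. The cell $(i,u)$ \emph{attacks} the cell $(j,v)$ if
$$v=u\text{ and }i<j,\qquad\text{or}\qquad v=u+1\text{ and }j<i.$$

A \emph{filling} of $\bR$ puts a 1 or a 2 in each cell so that each row is weakly increasing. The filling of a row $(a,b]$ is determined by its \emph{break}, the integer $c\in[a,b]$ such that the 1s occupy $(a,c]$ and the 2s occupy $(c,b]$. An \emph{inversion} of a filling $T$ is a pair of cells in which a 2 attacks a 1, and $\inv(T)$ is the number of inversions.

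Let $\F_{m,n}(\bR)$ be the set of fillings with $m$ 1s and $n$ 2s, and let
$$G_\bR(x,y)=\sum_{m,n}\ \sum_{T\in\F_{m,n}(\bR)}q^{\inv(T)}x^my^n.$$
This is an LLT polynomial~\cite{LLT,HHL} in two variables. Empty rows have no effect on it.

For vectors $d\le e$ in $\N^r$, compared entry by entry, let $\bR(d,e)=((d_1,e_1],\dots,(d_r,e_r])$. For $c\le e$ in $\N^r$, let $\inv(e;c)$ be the inversion number of the filling of $\bR(0,e)$ with breaks $c_1,\dots,c_r$. Interpretations of~\eqref{eq:birkhoff} by such inversion numbers are due to Butler~\cite{Butler94}. We need the following version, in which the rows may come in any order.

\begin{lemma}\label{lem:birkhoff}
If $e\in\N^r$ has type $\la$, then $\qbin{\la}{\mu}=\sum_c q^{\inv(e;c)}$, where $c\in\N^r$ ranges over the vectors of type $\mu$ with $c\le e$.
\end{lemma}

\begin{proof}
We may assume $\mu\subseteq\la$, since otherwise both sides vanish. For $u\ge1$, let $E_u=\{i:e_i\ge u\}$ and $C_u=\{i:c_i\ge u\}$. Choosing $c$ amounts to choosing sets $C_u$ of size $\mu'_u$ with $C_{u+1}\subseteq C_u\subseteq E_u$.

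The 2s of content $u$ lie in the rows $i\in E_u\setminus C_u$. The one in row $i$ attacks a 1 in each row $j\in C_u$ with $j>i$, and in each row $j\in C_{u+1}$ with $j<i$. The number of these rows is
$$\mu'_{u+1}+|\{j\in C_u\setminus C_{u+1}:j>i\}|.$$
Summing over $i$, we get $\mu'_{u+1}(\la'_u-\mu'_u)$ plus the inversion number of the word formed by the entries of content $u$ in the rows of $E_u\setminus C_{u+1}$.

Choose the sets $C_u$ in decreasing order of $u$. Given $C_{u+1}$, this word is an arbitrary word with $\mu'_u-\mu'_{u+1}$ letters 1 and $\la'_u-\mu'_u$ letters 2. So the choice of $C_u$ contributes the $u$th factor of~\eqref{eq:birkhoff}.
\end{proof}

\begin{proposition}\label{prop:Frows}
Regard a partition $\la$ with $r$ parts as a vector in $\N^r$. Then
$$F_{\la/\nu}(x,y)=\sum_d q^{\inv(\la;d)}\,G_{\bR(d,\la)}(x,y),$$
where $d\in\N^r$ ranges over the vectors of type $\nu$ with $d\le\la$.
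\end{proposition}

\begin{proof}
Applying Lemma~\ref{lem:birkhoff} twice in~\eqref{eq:F} gives
$$F_{\la/\nu}(x,y)=\sum_{d\le c\le\la}q^{\inv(\la;c)+\inv(c;d)}x^{|c|-|d|}y^{|\la|-|c|},$$
where $d$ has type $\nu$ and $|c|=\sum_ic_i$. Given $d$ and $c$, fill row $i$ of $\bR(0,\la)$ with 0s on $(0,d_i]$, with 1s on $(d_i,c_i]$, and with 2s on $(c_i,\la_i]$. The exponent of $q$ counts the pairs in which an entry attacks a smaller one. The pairs that involve a 0 are counted by $\inv(\la;d)$. The others are the inversions of the filling of $\bR(d,\la)$ with breaks $c_i$.
\end{proof}

\section{Foata's bijection for tuples of rows}\label{sec:Foata}

The third rule in~\eqref{eq:foata} removes a 2 and a 1 from the ends of a word. It thereby removes $|z|+1$ inversions, whatever the letters of $z$ are. The other two rules move letters without changing the number of inversions. We now find moves on fillings with the same two properties.

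\subsection{Moves on fillings}

We first count the inversions between two neighbouring rows.

\begin{lemma}\label{lem:two}
Let $R_i=(a_1,b_1]$ and $R_{i+1}=(a_2,b_2]$ have breaks $c_1$ and $c_2$. Suppose that $s=\max(a_1,a_2)$ is at most $t=\min(b_1,b_2)$, and let $\bar c_j$ be the point of $[s,t]$ nearest to $c_j$. Then the number of inversions between these two rows is
$$|\bar c_1-\bar c_2|+\begin{cases}-1&\text{if }s\le c_2<c_1\le t,\\ 1&\text{if $c_2<s$ and $c_1>t$},\\ 0&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
Recording each inversion by the content of its 2, the number in question is
$$\big|(c_1,b_1]\cap(a_2,c_2]\big|+\big|(c_2,b_2]\cap(a_1-1,c_1-1]\big|.$$
The larger break is at least $s$, and the smaller break is at most $t$.

If $c_1\le c_2$, the second set is empty and the first is $(\bar c_1,\bar c_2]$.

If $c_1>c_2$, the first set is empty and the second is $(\max(c_2,a_1-1),\min(b_2,c_1-1)]$. Its left end is $\bar c_2$ when $c_2\ge s$. When $c_2<s$ we have $s=a_1$, and the left end is $\bar c_2-1$. Its right end is $\bar c_1-1$ when $c_1\le t$. When $c_1>t$ we have $t=b_2$, and the right end is $\bar c_1$. The formula follows.
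\end{proof}

\begin{definition}\label{def:moves}
Let $T$ be a filling of $\bR=(R_1,\dots,R_r)$.
\begin{enumerate}[(a)]
\item \emph{Rotation.} Move the last row, with its entries, to the front of the tuple, and increase its contents by one.
\end{enumerate}
The other three moves act on rows $R_i=(a_1,b_1]$ and $R_{i+1}=(a_2,b_2]$ with $b_1>b_2$. Let $c_1,c_2$ be their breaks, and let $s=\max(a_1,a_2)$ and $t=b_2$. Exactly one of the following applies.
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item \emph{Pass.} If $s>t$, interchange the two rows, with their entries.
\item \emph{Exchange.} If $s\le t$ and at least one break lies in $[s,t]$, replace the two rows by
$$(s,t]\quad\text{and}\quad(\min(a_1,a_2),b_1],$$
in this order. If both breaks lie in $[s,t]$, the new breaks are $c_1$ and $c_2$, in this order. Otherwise the first new row receives the break that lies in $[s,t]$, and the second receives the other one.
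\item \emph{Cancellation.} If $s\le t$ and neither break lies in $[s,t]$, then $c_2<s=a_1$ and $c_1>t$. Hence $R_{i+1}$ has 2s at the contents $s,\dots,t$, and $R_i$ has 1s at the contents $s+1,\dots,t+1$. Delete these cells. The two rows become $(t+1,b_1]$ and $(a_2,s-1]$, with breaks $c_1$ and $c_2$.
\end{enumerate}
\end{definition}

Cancellation applies to some filling if and only if $a_2<a_1\le b_2$.

\begin{lemma}\label{lem:moves}
Fix $\bR$ and one of the moves, at a fixed position, that applies to some filling of $\bR$. The move is a bijection from the fillings to which it applies onto all fillings of the new tuple. Rotation, pass and exchange preserve $\inv$ and the numbers of 1s and 2s. Cancellation deletes $t-s+1$ entries of each kind, and it lowers $\inv$ by an amount that does not depend on the filling.
\end{lemma}

\begin{proof}
Rotation preserves the attack relation. In a pass we have $a_1>b_2$, so the contents in the two rows differ by at least $2$, and again the attack relation is preserved. Both moves are clearly bijective.

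Consider an exchange. To invert it, let $c'\in[s,t]$ and $c''$ be the breaks of the two new rows. If $c''\in[s,t]$, then $(c_1,c_2)=(c',c'')$. If $c''>t$, then $c''$ came from $R_i$. If $c''<s$, then it came from the row with the smaller left end. In the last two cases the other row had break $c'$. Hence the move is a bijection.

An exchange preserves the multisets of left ends, of breaks, and of right ends of the two rows. It therefore preserves the number of 1s and the number of 2s of each content in the two rows together. Any third row comes before both of them or after both of them, so its number of inversions with them is unchanged. The old and the new pair have the same interval $[s,t]$, and Lemma~\ref{lem:two} gives the same count for both. Indeed, if both breaks lie in $[s,t]$, then the ordered pair of breaks is unchanged. If exactly one does, then the correction term is $0$ before and after the move.

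Finally, consider a cancellation. It applies exactly when $c_1\in[t+1,b_1]$ and $c_2\in[a_2,s-1]$, and these are all the possible breaks of the new rows. By Lemma~\ref{lem:two}, the two rows form $t-s+1$ inversions with each other before the move. They form none after it.

Group the deleted cells into pairs, each consisting of a 2 of content $u$ and a 1 of content $u+1$, where $s\le u\le t$. Let $(j,v)$ be a cell of a third row. Suppose that $j>i+1$. If this cell contains a 1, it forms an inversion with the pair exactly when $v=u$, and the same is true if it contains a 2. If $j<i$, the condition is $v=u+1$ for both entries. Thus $\inv$ drops by
\begin{equation}\label{eq:drop}
t-s+1+|\{(j,v):j>i+1,\ s\le v\le t\}|+|\{(j,v):j<i,\ s<v\le t+1\}|,
\end{equation}
where $(j,v)$ ranges over the cells of $\bR$. This number does not depend on the filling.
\end{proof}

\begin{remark}
Rotation is a standard symmetry of LLT polynomials. The commutation of nested rows, and the replacement of two rows by their union and intersection, appear in Tom's work on horizontal-strip LLT polynomials~\cite{Tom}. With only two letters, the term left over from this replacement is again given by a tuple of rows, and this is what cancellation expresses. For rows with a common left end, the resulting recurrences are analogous to the short exact sequences of Chari and Venkatesh~\cite{CV} for fusion products.
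\end{remark}

\subsection{The bijection $\Psi$}

Order the cells of a tuple by content, breaking ties by row index. The row containing the last cell is called the \emph{carrier}.

\begin{definition}\label{def:Psi}
Let $T$ be a filling of $\bR$. Start with the empty word $w$, and repeat the following until no cells remain, discarding empty rows whenever they occur.
\begin{enumerate}
\item If no cell of the carrier attacks or is attacked by another cell, delete the carrier and attach the word formed by its entries to the left end of $w$.
\item Otherwise, if the carrier is the last row of the tuple, rotate.
\item Otherwise, apply a pass, an exchange or a cancellation to the carrier and the row after it.
\end{enumerate}
Let $H(T)$ be the list of the kinds of steps performed, called the \emph{history} of $T$, and let $w(T)$ be the final word. Set $\Psi(T)=(H(T),w(T))$.
\end{definition}

In step 3, the condition $b_1>b_2$ holds because the carrier contains the last cell.

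\begin{theorem}\label{thm:Psi}
The procedure terminates, and finitely many histories occur for each tuple $\bR$. Each history $H$ determines integers $\iota(H),\kappa(H)\ge0$ and a composition $\rho(H)=(\rho_1,\rho_2,\dots)$ with the following properties.
\begin{enumerate}[(a)]
\item The map $T\mapsto w(T)$ is a bijection from the fillings with history $H$ to the concatenations of weakly increasing words of lengths $\rho_1,\rho_2,\dots$.
\item If $T\in\F_{m,n}(\bR)$ has history $H$, then $\inv(T)=\iota(H)$ and $w(T)\in\W_{m-\kappa(H),\,n-\kappa(H)}$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:hexp}
G_\bR(x,y)=\sum_H q^{\iota(H)}(xy)^{\kappa(H)}h_{\rho_1}h_{\rho_2}\cdots.
\end{equation}
\end{theorem}

\begin{proof}
Deletions of the carrier and cancellations reduce the number of cells, so each run of the procedure contains finitely many of them. Suppose that from some point on there are only rotations, passes and exchanges.

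After a rotation, the carrier is the first row of the new tuple. After a pass or an exchange, it is the second of the two new rows. Its length never decreases, and it increases whenever an exchange alters the set of contents of the other row. Since the number of cells is fixed, the other rows eventually stop changing. From then on the carrier keeps its length and cycles through the tuple, and its contents increase by one in each cycle. So step 1 eventually applies, which is a contradiction. Thus the procedure terminates.

The next step is determined by the current tuple of rows, except for the choice between an exchange and a cancellation. The tuple obtained from a step is determined by the old tuple and the kind of step. So the histories are the branches of a tree in which each node has at most two children. By Lemma~\ref{lem:moves}, every filling of a child comes from a filling of its parent, and the argument above shows that there is no infinite branch. Hence the tree is finite.

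Along a branch $H$, let $\iota(H)$ be the sum of the numbers~\eqref{eq:drop}, and let $\kappa(H)$ be the number of cancelled pairs. Let $\rho(H)$ list the lengths of the deleted carriers, the most recent first. Step 1 is an $\inv$-preserving bijection from the fillings of the current tuple to the pairs consisting of a filling of the smaller tuple and a weakly increasing word. Composing these bijections with those of Lemma~\ref{lem:moves} proves (a) and (b).
\end{proof}

\begin{example}
Let $\bR=((0,2],(0,2])$. A rotation gives $((1,3],(0,2])$. Here a cancellation removes all four cells and two inversions. An exchange instead leads to
$$((1,2],(0,3])\to((1,4],(1,2])\to((1,2],(1,4])\to((2,5],(1,2]).$$
Now a cancellation removes one inversion and leaves the row $(3,5]$, while an exchange leaves the row $(1,5]$. So there are three histories, and
$$G_\bR=h_4+q\,xy\,h_2+q^2(xy)^2.$$
The coefficients $1$, $1+q$, $1+q+q^2$, $1+q$, $1$ count the subgroups of $(\Z/p^2\Z)^2$ by order.
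\end{example}

\subsection{The case of a single column}

When all rows equal $(0,1]$, a filling is a word, and its inversions are those of the word. The next result, which is not needed for the proofs, shows that $\Psi$ is then Foata's bijection.

\begin{proposition}\label{prop:column}
Let $T$ be the filling of a single column given by a word $z$. Then $w(T)$ is obtained from $\phi^{-1}(z)$ by deleting its valleys, and the numbers~\eqref{eq:drop} are the positions of these valleys.
\end{proposition}

\begin{proof}
Consider more generally a tuple of rows $(0,1]$ spelling a word $v$, followed by a carrier with left end $0$ and entries $cg$, where $c$ is a letter and $g$ is a word. We show by induction on the length of $v$ that the statement holds with $\phi^{-1}(vc)\,g$ in place of $\phi^{-1}(z)$. Since $\phi^{-1}(vc)$ ends in $c$ and $cg$ is weakly increasing, no valley of this word involves a letter of $g$.

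If $v$ is empty, the output is $cg$. Otherwise write $v=bv'$ with $b$ a letter. After a rotation, the carrier meets the cell containing $b$, with $s=t=1$.

If $bc=21$, these two entries are cancelled, and~\eqref{eq:drop} equals $|v'|+1$. Then $g$ is output, and the procedure continues with $v'$. This is the third rule in~\eqref{eq:foata}.

Otherwise the carrier becomes $bcg$, and it is exchanged with each cell of $v'$ in turn, with $[s,t]=[0,1]$. If $c=2$, both breaks lie in $[0,1]$ in each exchange, so the entries of content $1$ keep their order. The pair $(vc,g)$ is thus replaced by $(v,2g)$, which is the first rule. If $b=c=1$, the carrier keeps its entries. The pair $(1v'1,g)$ is replaced by $(v'1,1g)$, which is the second rule.
\end{proof}

\section{The Greene--Kleitman mapping for fillings}\label{sec:GK}

Call $T$ a \emph{ballot filling} if $w(T)$ is a ballot word, and let $\B_{m,n}(\bR)$ be the set of ballot fillings in $\F_{m,n}(\bR)$.

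\begin{theorem}\label{thm:injection}
For $m\le n$, the map $T\mapsto\Psi^{-1}(H(T),\gamma(w(T)))$ is an $\inv$-preserving bijection
$$\F_{m-1,n+1}(\bR)\to\F_{m,n}(\bR)\setminus\B_{m,n}(\bR).$$
Consequently,
\begin{equation}\label{eq:ballot}
[x^my^n]G_\bR-[x^{m-1}y^{n+1}]G_\bR=\sum_{T\in\B_{m,n}(\bR)}q^{\inv(T)}.
\end{equation}
\end{theorem}

\begin{proof}
Fix a history $H$, and let $\kappa=\kappa(H)$. By Theorem~\ref{thm:Psi}, the fillings in $\F_{m,n}(\bR)$ with history $H$ correspond to the words in $\W_{m-\kappa,n-\kappa}$ that have length $\rho_1+\rho_2+\cdots$ and whose valleys all have positions in $\{\rho_1,\rho_1+\rho_2,\dots\}$. The same holds with $(m-1,n+1)$ in place of $(m,n)$. All these fillings have inversion number $\iota(H)$. Since $m-\kappa\le n-\kappa$ and $\gamma$ preserves the positions of the valleys, Lemma~\ref{lem:GK} restricts to the required bijection for this history.
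\end{proof}

Deleting the valleys of a word does not affect the matching of its other letters. So, by Proposition~\ref{prop:column}, the map in Theorem~\ref{thm:injection} is $\phi\circ\gamma\circ\phi^{-1}$ in the case of a single column. This is the counterpart, for our convention on $\gamma$, of the rank-raising map on partitions studied in~\cite{CES}.

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
The first assertion follows from Proposition~\ref{prop:Frows} and equation~\eqref{eq:hexp}. For the second, Proposition~\ref{prop:Frows} and equation~\eqref{eq:ballot} show that, for $m\le n$, the difference $[x^my^n]F_{\la/\nu}-[x^{m-1}y^{n+1}]F_{\la/\nu}$ equals
\begin{equation}\label{eq:beta}
\beta_{\la/\nu}(m,n):=\sum_d\ \sum_{T\in\B_{m,n}(\bR(d,\la))}q^{\inv(\la;d)+\inv(T)},
\end{equation}
where $d\le\la$ ranges over the vectors of type $\nu$. This polynomial lies in $\N[q]$. For $m<0$ it is zero, as are both coefficients.
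\end{proof}

\section{Pairs of subgroups}\label{sec:pairs}

Fix a prime $p$. In this section, polynomials in $q$ that count subgroups are evaluated at $q=p$. For a finite abelian $p$-group $D$, write $\len(D)=\log_p|D|$.

We use two standard facts from~\cite[Ch.~II, \S1]{Macdonald}. The first is duality: for every partition $\nu$, the number of subgroups $C\subseteq D$ such that $D/C$ has type $\nu$ equals the number of subgroups of $D$ of type $\nu$. The second is that a group of type $\nu$ has
\begin{equation}\label{eq:aut}
a_\nu=\prod_{i\ge1}\Big(p^{(\nu'_i)^2}\prod_{j=1}^{m_i(\nu)}(1-p^{-j})\Big)
\end{equation}
automorphisms.

\begin{lemma}\label{lem:split}
Let $N$ be a group of type $\nu$. The number of ordered pairs $(A,B)$ of subgroups of types $\sigma$ and $\tau$ with $N=A\oplus B$ is $\delta(\sigma,\tau)$ if $\nu=\sigma\cup\tau$, and it is zero otherwise.
\end{lemma}

\begin{proof}
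Such pairs exist exactly when $\nu=\sigma\cup\tau$. In that case $\Aut(N)$ acts transitively on them, and the stabilizer of $(A,B)$ is $\Aut(A)\times\Aut(B)$. Since $\nu'_i=\sigma'_i+\tau'_i$ and $m_i(\nu)=m_i(\sigma)+m_i(\tau)$, equation~\eqref{eq:aut} gives
$$\frac{a_\nu}{a_\sigma a_\tau}=\prod_{i\ge1}p^{2\sigma'_i\tau'_i}\begin{bmatrix}m_i(\sigma)+m_i(\tau)\\ m_i(\sigma)\end{bmatrix}_{1/p}.$$
Replacing the base $1/p$ by $p$ multiplies the $i$th Gaussian polynomial by $p^{m_i(\sigma)m_i(\tau)}$, so this product equals~\eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $V$ be a group of type $\la$. By duality, $\alpha_\la(\ell)$ also counts the subgroups of index $p^\ell$ in $V$. Hence
$$\sum_{k,\ell}\alpha_\la(k)\,\alpha_\la(\ell)\,x^ky^\ell=\sum_{A,B\subseteq V}x^{\len(A)}y^{\len(V/B)}.$$
Given subgroups $A$ and $B$, let $C=A\cap B$ and $D=A+B$. Then $D/B\cong A/C$, and so
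$$x^{\len(A)}y^{\len(V/B)}=(xy)^{\len(A/C)}\,x^{\len(C)}y^{\len(V/D)}.$$
For fixed $C\subseteq D$, the pairs $(A,B)$ with intersection $C$ and sum $D$ correspond to the decompositions $D/C=A/C\oplus B/C$. Sorting them by the types $\sigma$ and $\tau$ of the summands and applying Lemma~\ref{lem:split}, the sum becomes
$$\sum_{\sigma,\tau}\delta(\sigma,\tau)\,(xy)^{|\sigma|}\sum_{\substack{C\subseteq D\subseteq V\\ D/C\text{ of type }\sigma\cup\tau}}x^{\len(C)}y^{\len(V/D)}.$$

Let $\nu=\sigma\cup\tau$. In the inner sum there are $\qbin{\la}{\mu}$ choices for $D$ of type $\mu$. For each of them, by duality, there are $\qbin{\mu}{\nu}$ choices for $C$. Each pair contributes $x^{|\mu|-|\nu|}y^{|\la|-|\mu|}$, so the inner sum is $F_{\la/\nu}(x,y)$.

This proves the identity for $q=p$. Both sides are polynomials in $q$, and they agree at every prime, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
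Let $k\le\ell$. In Theorem~\ref{thm:product}, subtract the coefficient of $x^{k-1}y^{\ell+1}$ from the coefficient of $x^ky^\ell$. For every $\sigma$ we have $k-|\sigma|\le\ell-|\sigma|$, so equation~\eqref{eq:beta} applies to each term and gives
\begin{equation}\label{eq:difference}
\alpha_\la(k)\,\alpha_\la(\ell)-\alpha_\la(k-1)\,\alpha_\la(\ell+1)
=\sum_{\sigma,\tau}\delta(\sigma,\tau)\ \beta_{\la/(\sigma\cup\tau)}(k-|\sigma|,\ \ell-|\sigma|).
\end{equation}
Both factors in each summand belong to $\N[q]$.
\end{proof}

\begin{example}
Let $\la=(2,1,1)$ and $k=\ell=1$. Here $\alpha_\la(1)=1+q+q^2$ and $\alpha_\la(2)=1+q+2q^2$, so the left-hand side of~\eqref{eq:difference} is $q+q^2+2q^3+q^4$. On the right-hand side, the terms with $\sigma=\emptyset$ and $|\tau|=2$ add up to $q+q^2+q^3$. The only other nonzero term has $\sigma=(1)$ and $\tau=(2,1)$, and it equals $\delta(\sigma,\tau)=q^3+q^4$.
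\end{example}

\begin{remark}
Sorting subgroups of type $\nu$ by the type of the quotient gives $F_{\la/\nu}=\sum_\mu g^\la_{\mu\nu}(q)F_{\mu/\emptyset}$, where the $g^\la_{\mu\nu}$ are the Hall polynomials. So Theorems~\ref{thm:butler} and~\ref{thm:product} already imply log-concavity for each fixed prime. They do not directly give the coefficientwise statement, because Hall polynomials can have negative coefficients. For example, $g^{(3,2,1)}_{(2,1),(2,1)}(q)=2q^2+q-1$. This is why we need rows with arbitrary left ends.
\end{remark}

\section{Connections to other results}\label{sec:connections}

\subsection{Two-row coefficients of LLT and Macdonald polynomials}

Let $\bth=(\theta_1,\dots,\theta_r)$ be a tuple of skew diagrams, and let the content of a cell be its column index minus its row index. Define attacks between cells of $\theta_i$ and $\theta_j$ by the rule of Section~\ref{sec:rows}. The LLT polynomial $G_{\bth}$ is the generating function for tuples of semistandard tableaux of these shapes, where $q$ marks the pairs in which an entry attacks a smaller one. It is a symmetric function~\cite{LLT,HHL}, and it is Schur positive~\cite{GH}.

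Combinatorial rules for its Schur coefficients are known for tuples of two shapes~\cite{CL} and of three shapes~\cite{Blasiak}, and for hooks and a few other families of Schur functions~\cite{Lam}. We are not aware of an earlier rule covering all two-row Schur functions and all tuples.

Consider fillings of $\bth$ with entries 1 and 2. None exist if some column has three cells, so assume that no column does. Each column with two cells must contain a 2 of some content $u$ and a 1 of content $u+1$. Delete these columns. In a row of a skew diagram, the deleted cells containing 1 lie at the left end, and those containing 2 lie at the right end. So the remaining cells of the row are consecutive, and they can hold any weakly increasing word.

List the rows that remain from $\theta_1$, then those from $\theta_2$, and so on, each time from top to bottom. Rows coming from the same diagram have contents differing by at least $2$, so they do not attack each other. We obtain a tuple of rows $\bR$, and a bijection between the fillings of $\bth$ and those of $\bR$. Call a filling of $\bth$ \emph{ballot} if its image is a ballot filling.

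\begin{corollary}\label{cor:LLT}
For $0\le m\le n$, the coefficient of $s_{(n,m)}$ in $G_{\bth}$ is $\sum_Tq^{\inv(T)}$, where $T$ ranges over the ballot fillings of $\bth$ with $m$ 1s and $n$ 2s.
\end{corollary}

\begin{proof}
The coefficient equals $[x^my^n]G_{\bth}(x,y)-[x^{m-1}y^{n+1}]G_{\bth}(x,y)$. As in the proof of Lemma~\ref{lem:moves}, the number of inversions that a cell forms with a deleted column does not depend on the entry of that cell. So the bijection changes $\inv$, the number of 1s and the number of 2s by constants, and the last two constants are equal. Now apply equation~\eqref{eq:ballot}.
\end{proof}

Haglund, Haiman and Loehr~\cite{HHL} express the modified Macdonald polynomial $\widetilde H_\mu$ as a sum over fillings of the diagram of $\mu$, weighted by $q^{\inv}t^{\maj}$ for their statistics $\inv$ and $\maj$. They also show that the fillings with a given descent set correspond to the semistandard fillings of a tuple of ribbons. On these fillings $\maj$ is constant, and $\inv$ differs from the LLT inversion number by a constant. Applying Corollary~\ref{cor:LLT} to each descent set gives a combinatorial proof of the two-row case of Haiman's positivity theorem~\cite{Haiman}.

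\begin{corollary}
For $0\le m\le n$ and $|\mu|=m+n$, the $q,t$-Kostka polynomial $\widetilde K_{(n,m),\mu}(q,t)$ is the sum of $q^{\inv}t^{\maj}$ over the fillings of $\mu$ with $m$ 1s and $n$ 2s whose associated filling of ribbons is ballot.
\end{corollary}

\subsection{The $q$-Mehler formula}

For $\la=(1^n)$, the polynomial $F_{\la/\emptyset}$ is the Rogers--Szeg\H{o} polynomial $S_n(x,y)=\sum_k\qbin{n}{k}x^ky^{n-k}$. Theorem~\ref{thm:product} then reads
$$S_n(x,1)\,S_n(y,1)=\sum_{i,j}q^{ij}\qbin{n}{i+j}\qbin{i+j}{j}(xy)^j\,S_{n-i-j}(x,y).$$
This is a form of the classical $q$-Mehler formula, which Ismail, Stanton and Viennot~\cite{ISV} proved using finite vector spaces. Theorem~\ref{thm:product} can thus be viewed as a $q$-Mehler formula for abelian $p$-groups.

\section{Other inequalities}\label{sec:final}

Two natural strengthenings of Theorem~\ref{thm:main} already fail for $\la=(2)$, where the sequence is $1,1,1$. The right-hand side cannot be multiplied by a positive power of $q$. Also, the Toeplitz matrix $(\alpha_\la(j-i))_{i,j}$ has a $3\times3$ minor equal to $-1$, so the theorem does not extend to larger minors.

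Our method leaves other questions unanswered. For Gaussian polynomials, Krattenthaler~\cite{Kratt} allows the two factors to have different upper indices. The analogous statement for groups would be
$$\alpha_\la(k)\,\alpha_\mu(\ell)\ge_q\alpha_\la(k-1)\,\alpha_\mu(\ell+1)\qquad\text{for $\mu\subseteq\la$ and $k\le\ell$},$$
and we have proved it only for $\mu=\la$.

Finally, $\alpha_\la(k)$ is the coefficient of $x^ky^{|\la|-k}$ in a modified Hall--Littlewood polynomial. One can ask whether the corresponding coefficients of $\widetilde H_\mu(x,y;q,t)$ are log-concave coefficientwise in $q$ and $t$. Section~\ref{sec:connections} supplies the unimodality statement in that setting, but we have no analogue of Theorem~\ref{thm:product}.

\end{document}
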